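\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cat}[1]{\boldsymbol{\mathscr{#1}}}
\newcommand{\CL}{{\cat L}}
\newcommand{\CDL}{{\cat D}}
\newcommand{\CG}{{\cat G}}
\newcommand{\CV}{{\cat V}}
\newcommand{\T}{\mathscr T}
\newcommand{\Lalg}{\mathbf L}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}
\newcommand{\D}{\mathrm D}
\newcommand{\Dbar}{\overline{\mathrm D}}
\newcommand{\G}{\mathrm G}
\newcommand{\fP}{\mathrm P}
\newcommand{\fS}{\mathrm S}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\up}{{\uparrow}}
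\newcommand{\dn}{{\downarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Plo}{Plo\v{s}\v{c}ica}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The smallest functorial duals for bounded lattices\\ and their canonical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craig, Haviar and Priestley factorised the canonical extension functor on bounded lattices through a category of graphs, at the price of replacing \Plo's dual space by the space of all disjoint filter-ideal pairs. This paper determines how much of that price has to be paid. We construct a smaller dual which gives the same factorisation and which is a subquotient of every other dual that does so. For a finite simple lattice with $n$ elements it has $2n-3$ points, in place of at least $n(n-1)/2$. We then drop all assumptions on the form of the dual, and prove that every faithful contravariant functor from bounded lattices to sets assigns at least $|L|-1$ points to every lattice $\Lalg$. On finite lattices, this bound is attained throughout by exactly two functors: proper filters and proper ideals. Finally, for each variety of lattices we give a factorisation whose size is at most the square of that of any other, and which in the distributive case is the one supplied by Priestley duality.
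\end{abstract}

\section{Introduction}\label{intro}

Priestley duality \cite{P70} has two virtues which are easily taken for granted. It represents homomorphisms by functions, and its dual spaces are small: the Boolean lattice with $2^m$ elements is described by $m$ points. It also leads directly to the canonical extension, which is obtained by discarding the topology of the dual space and forming all order-preserving maps into $\{0,1\}$. Each of the known dualities for arbitrary bounded lattices gives up one of these two virtues. In this paper we show that this cannot be avoided, and we find the smallest dual spaces with which functions can be retained.

All our lattices are bounded, and homomorphisms and sublattices respect the bounds. We write $\CL$ for the variety of all such lattices, $\CDL$ for its distributive subvariety, and $\CL^+$ for the category of complete lattices and complete homomorphisms. Gehrke and Harding \cite{GH01} showed that each $\Lalg\in\CL$ has a canonical extension $\Lalg^\delta$, and their construction gives a functor $^\delta\colon\CL\to\CL^+$.

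Our starting point is the work of Craig, Haviar and Priestley \cite{CHP13}. They showed that $\Lalg^\delta$ is the lattice $\G(\X)$ of maximal partial edge-preserving maps from a graph $\X$ into $\{0,1\}$. For $\X$ one may take the graph underlying the dual space $\D(\Lalg)$ of \Plo\ \cite{Pl95}, whose points are the maximal disjoint filter-ideal pairs used by Urquhart \cite{U78}. However, the preimage of a maximal pair under a homomorphism need not be maximal. To accommodate morphisms they passed to the space $\Dbar(\Lalg)$ of all disjoint filter-ideal pairs, due to Allwein and Hartonas \cite{AH93}. Their main result \cite[Theorem~4.17]{CHP13} says that $\Lalg$ can be recovered from $\Dbar(\Lalg)$ and that the square in Fig.~\ref{fig:square} commutes for $\fP=\Dbar$. Here $\CG$ is a category of graphs, $\CG_\T$ is its topological counterpart, and $\flat$ forgets the topology. They describe the enlargement of the dual space as a major sacrifice. Indeed, for finite $\Lalg$ the size of $\Dbar(\Lalg)$ is always quadratic in $|L|$.

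\begin{figure}[ht]
\[
\begin{CD}
\CL @>{\fP}>> \CG_\T\\
@V{\delta}VV @VV{\flat}V\\
\CL^+ @<<{\G}< \CG
\end{CD}
\]
\caption{A factorisation of the canonical extension functor}\label{fig:square}
\end{figure}

Other dualities for $\CL$ face the same choice. Those of Hartonas and Dunn \cite{HD97} and of Moshier and Jipsen \cite{MJ14}, the latter built on the duality for semilattices \cite{HMS74}, have functions as morphisms but use all the filters of the lattice. Gehrke and van Gool \cite{GvG14} combine small spaces with functions by restricting the class of homomorphisms. Hartung \cite{H93} and Celani and Gonz\'alez \cite{CG20} keep small spaces and all homomorphisms, but use relations as morphisms. The recent comparative study by Bezhanishvili, Carai and Morandi \cite{BCM26} does the same for the spaces of Urquhart and \Plo. Economical graphs for individual lattices are studied by Holliday \cite{Hol22}. We know of no earlier result which says how large a functorial dual has to be.

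Our first principal result, Theorem~\ref{least}, puts the theorem of \cite{CHP13} into its optimal form. We single out a set $\D_0(\Lalg)$ of disjoint filter-ideal pairs by a simple condition on congruences. The functor $\D_0$ makes Fig.~\ref{fig:square} commute, acts on morphisms by composition, and yields a dual equivalence. Moreover, every functor which makes the square commute has $\D_0$ as a subquotient, so $\D_0$ has the smallest possible size on all lattices simultaneously. For finite simple lattices this size is linear in $|L|$. Section~\ref{frame} prepares the ground by reducing arbitrary factorisations to subfunctors of $\Dbar$.

One might still hope to do much better by leaving graphs behind. Theorem~\ref{bound} shows that this is impossible. In any duality for $\CL$ whose morphisms are functions, whatever structure the spaces carry, the dual of $\Lalg$ has at least $|L|-1$ points. Thus the logarithmic behaviour of Priestley duality (see \cite[Section~6.3]{CD98}) is lost on every lattice, the distributive ones included. The bound is sharp, and Theorem~\ref{unique} identifies the extremal functors. These results are in the spirit of the obstructions to noncommutative spectra found by Reyes \cite{R12} and by van den Berg and Heunen \cite{BH14}, who show that functors extending a given spectrum must vanish on certain objects. Here no values are prescribed and the conclusion is quantitative. The proof glues copies of $\Lalg$ along a graph of large girth and then counts dimensions.

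In Section~\ref{var} we consider what can be saved by restricting to a subvariety of $\CL$. We obtain a family of factorisations which has those of Priestley duality and of \cite{CHP13} as its two extreme members. For every finitely generated variety the dual of a finite lattice is polynomial in the size of \Plo's. On the other hand, \Plo's dual itself can be made into a faithful functor on no non-distributive variety.

\section{The framework for comparing factorisations}\label{frame}

In this section we say what is to count as a factorisation of $^\delta$, and show that each one is governed by a family of filter-ideal pairs. Throughout, $\CV$ denotes a non-trivial subvariety of $\CL$. Filters and ideals are non-empty.

We regard $\Lalg$ as a sublattice of $\Lalg^\delta$, and use the following facts from \cite{GH01}. \emph{Density} says that each element of $\Lalg^\delta$ is a join of elements $\bigwedge F$ and a meet of elements $\bigvee I$, where $F$ denotes a filter and $I$ an ideal of $\Lalg$. \emph{Compactness} says that $\bigwedge F\le\bigvee I$ if and only if $F\cap I\ne\emptyset$. Each homomorphism $u\colon\Lalg\to\K$ extends to a complete homomorphism $u^\delta\colon\Lalg^\delta\to\K^\delta$ (see also \cite[Theorem~4.16]{CHP13}), which is unique by density.

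A \emph{graph} $\X=(X,E)$ is a set with a reflexive binary relation. A partial map $\varphi\colon X\to\{0,1\}$ \emph{preserves $E$} if there is no $(x,y)\in E$ with $\varphi(x)=1$ and $\varphi(y)=0$. It is called an MPE if it is maximal among such partial maps. The next lemma comes from \cite[Lemma~2.1 and Theorem~2.3]{CHP13}, apart from the `if' half of (i), which is immediate.

\begin{lem}\label{mpe}
Let $\X=(X,E)$ be a graph.
\begin{enumerate}[\upshape(i)]
\item A partial map $\varphi\colon X\to\{0,1\}$ is an MPE if and only if
\begin{align*}
\varphi^{-1}(0)&=\{\,x\mid (y,x)\notin E\text{ for all }y\in\varphi^{-1}(1)\,\},\\
\varphi^{-1}(1)&=\{\,x\mid (x,y)\notin E\text{ for all }y\in\varphi^{-1}(0)\,\}.
\end{align*}
\item The MPE's form a complete lattice $\G(\X)$, in which $\varphi\le\psi$ if and only if $\varphi^{-1}(1)\subseteq\psi^{-1}(1)$, or equivalently $\psi^{-1}(0)\subseteq\varphi^{-1}(0)$. Further,
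\[
\textstyle(\bigwedge_i\varphi_i)^{-1}(1)=\bigcap_i\varphi_i^{-1}(1)\quad\text{and}\quad(\bigvee_i\varphi_i)^{-1}(0)=\bigcap_i\varphi_i^{-1}(0).
\]
\end{enumerate}
\end{lem}

Let $\CG$ be the category whose objects are graphs and whose morphisms $\alpha\colon\X\to\Y$ are the total $E$-preserving maps such that $\varphi\circ\alpha\in\G(\X)$ for all $\varphi\in\G(\Y)$. This is just what is needed for $\G$ to act by composition, and it includes the morphisms used in \cite[Proposition~4.14]{CHP13}. By Lemma~\ref{mpe}(ii), the map $\G(\alpha)=-\circ\alpha$ is a complete homomorphism, so we have a contravariant functor $\G\colon\CG\to\CL^+$. The category $\CG_\T$ consists of graphs equipped with a topology, and continuous $\CG$-morphisms.

A \emph{factorisation on $\CV$} is a contravariant functor $\fP\colon\CV\to\CG$ together with a natural isomorphism $\eta$ from $^\delta$ to $\G\circ\fP$. Thus we have isomorphisms $\eta_\Lalg\colon\Lalg^\delta\to\G\fP(\Lalg)$ such that
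\begin{equation}\label{nat}
\eta_\K(u^\delta(z))=\eta_\Lalg(z)\circ\fP(u)\qquad\text{for all $u\colon\Lalg\to\K$ and $z\in\Lalg^\delta$.}
\end{equation}
We do not require $\fP$ to carry a topology, so our lower bounds apply with or without one.

We identify a disjoint filter-ideal pair $\pr FI$ of $\Lalg$ with the partial map $f$ which is $1$ on $F$ and $0$ on $I$, and we write $F_f=F$ and $I_f=I$. The set $\Dbar(\Lalg)$ of these maps carries the relation
\[
(f,g)\in E\iff F_f\cap I_g=\emptyset,
\]
and the topology for which the sets $W_a=\{f\mid f(a)=1\}$ and $V_a=\{f\mid f(a)=0\}$, for $a\in L$, form a subbasis of closed sets. Subsets of $\Dbar(\Lalg)$ always have the induced structure. In particular, $\D(\Lalg)$ is the subset of maximal pairs. For $u\colon\Lalg\to\K$ the map $f\mapsto f\circ u=\pr{u^{-1}(F_f)}{u^{-1}(I_f)}$ from $\Dbar(\K)$ to $\Dbar(\Lalg)$ preserves $E$. It is continuous, since it pulls $W_a$ and $V_a$ back to $W_{u(a)}$ and $V_{u(a)}$.

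A \emph{subfunctor} of $\Dbar$ on $\CV$ is a family of sets $\fS(\Lalg)\subseteq\Dbar(\Lalg)$, for $\Lalg\in\CV$, which is closed under these maps. We call it \emph{adequate} if, for each $\Lalg\in\CV$ and each $\pr FI\in\Dbar(\Lalg)$, there exist $f,g\in\fS(\Lalg)$ with
\[
F\subseteq F_f,\quad F_f\cap I=\emptyset\qquad\text{and}\qquad I\subseteq I_g,\quad F\cap I_g=\emptyset.
\]
Put $j_f=\bigwedge F_f$ and $m_f=\bigvee I_f$ in $\Lalg^\delta$. By compactness, $(f,g)\in E$ if and only if $j_f\nleqslant m_g$. In particular $j_f\nleqslant m_f$, so each $z\in\Lalg^\delta$ defines a partial map $\eps_z$ on $\fS(\Lalg)$ by
\[
\eps_z(f)=\begin{cases}1&\text{if }j_f\le z,\\ 0&\text{if }z\le m_f.\end{cases}
\]
For $a\in L$ the map $\eps_a$ is evaluation at $a$, again by compactness. At the level of objects the next result is an instance of the usual description of a complete lattice by a join-dense and a meet-dense set; compare \cite{CH14,Hol22}.

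\begin{prop}\label{suff}
Let $\fS$ be an adequate subfunctor of\/ $\Dbar$ on $\CV$. Then $\fS$, with the maps $z\mapsto\eps_z$, is a factorisation on $\CV$.
\end{prop}

\begin{proof}
Suppose that $z\nleqslant w$ in $\Lalg^\delta$. By density and compactness there is a disjoint pair $\pr FI$ with $\bigwedge F\le z$ and $w\le\bigvee I$. Adequacy gives $f\in\fS(\Lalg)$ with $j_f\le\bigwedge F$ and $j_f\nleqslant\bigvee I$. Hence the elements $j_f$, for $f\in\fS(\Lalg)$, are join-dense in $\Lalg^\delta$. Dually, the elements $m_f$ are meet-dense.

It follows that $z\le m_f$ if and only if $j_g\le m_f$ for all $g\in\eps_z^{-1}(1)$. This is the first equation of Lemma~\ref{mpe}(i) for $\eps_z$, and the second is dual. So $\eps_z$ is an MPE, and $z\mapsto\eps_z$ is an order-embedding by join-density. Given an MPE $\varphi$, put $z=\bigvee\{j_g\mid\varphi(g)=1\}$. Then $\varphi^{-1}(0)=\eps_z^{-1}(0)$ by Lemma~\ref{mpe}(i), so $\varphi=\eps_z$. Thus $z\mapsto\eps_z$ is an isomorphism.

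Now let $u\colon\Lalg\to\K$, $f\in\fS(\K)$ and $z\in\Lalg^\delta$. We claim that $j_{f\circ u}\le z$ if and only if $j_f\le u^\delta(z)$. If $j_{f\circ u}\le z$, then
\[
\textstyle j_f\le\bigwedge u[u^{-1}(F_f)]=u^\delta(j_{f\circ u})\le u^\delta(z).
\]
Conversely, let $j_f\le u^\delta(z)$ and let $I$ be an ideal of $\Lalg$ with $z\le\bigvee I$. Then $j_f\le\bigvee u[I]$, so by compactness $u(a)\in F_f$ for some $a\in I$. Hence $j_{f\circ u}\le a\le\bigvee I$, and density gives $j_{f\circ u}\le z$. The claim and its dual give $\eps_z\circ\fS(u)=\eps_{u^\delta(z)}$. This shows both that $\fS(u)$ is a $\CG$-morphism and that \eqref{nat} holds.
\end{proof}

In the other direction, every factorisation lies over one of this kind.

\begin{prop}\label{nec}
Let $(\fP,\eta)$ be a factorisation on $\CV$. For $x\in\fP(\Lalg)$ define a partial map on $L$ by $\pi_\Lalg(x)(a)=\eta_\Lalg(a)(x)$. Then the maps $\pi_\Lalg\colon\fP(\Lalg)\to\Dbar(\Lalg)$ preserve $E$ and are natural in $\Lalg$, and their images form an adequate subfunctor of\/ $\Dbar$.
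\end{prop}

\begin{proof}
By Lemma~\ref{mpe}(ii), the map $\pi_\Lalg(x)$ is $1$ on a filter and $0$ on an ideal, so it belongs to $\Dbar(\Lalg)$. Since each $\eta_\Lalg(a)$ preserves $E$, so does $\pi_\Lalg$. Equation \eqref{nat} gives $\pi_\Lalg(\fP(u)(x))=\pi_\K(x)\circ u$. Hence $\pi$ is natural and its image is a subfunctor.

Let $\pr FI\in\Dbar(\Lalg)$. As $\bigwedge F\nleqslant\bigvee I$, there is a point $x$ at which $\eta_\Lalg(\bigwedge F)$ takes the value $1$ and $\eta_\Lalg(\bigvee I)$ does not. For $f=\pi_\Lalg(x)$ we then have $F\subseteq F_f$ and $F_f\cap I=\emptyset$. The other half of adequacy is dual.
\end{proof}

We shall construct several lattices by first constructing a bounded poset $Q$ and then taking its MacNeille completion. Recall that this completion preserves all the joins and meets which exist in $Q$, and is finite if $Q$ is. Since $Q$ is join-dense and meet-dense in it, atoms and coatoms of $Q$ remain atoms and coatoms.

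\section{The least factorisation of the canonical extension functor}\label{sec:least}

We now take $\CV=\CL$ and look for the smallest adequate subfunctor. Let us call $f\in\Dbar(\Lalg)$ \emph{anchored} if there is a congruence $\theta$ on $\Lalg$ such that both $F_f$ and $I_f$ are unions of $\theta$-classes, and at least one of them is a single class. We define
\[
\D_0(\Lalg)=\{\,f\in\Dbar(\Lalg)\mid f\text{ is anchored}\,\}.
\]
Equivalently, the anchored pairs are the preimages of pairs of the form $\pr F{\{0\}}$ or $\pr{\{1\}}I$ in quotients of $\Lalg$.

\begin{lem}\label{D0adequate}
$\D_0$ is an adequate subfunctor of\/ $\Dbar$.
\end{lem}

\begin{proof}
If $\theta$ witnesses that $f\in\Dbar(\K)$ is anchored and $u\colon\Lalg\to\K$, then the preimage of $\theta$ under $u$ witnesses that $f\circ u$ is anchored. Given $\pr FI\in\Dbar(\Lalg)$, the pairs $\pr F{\{0\}}$ and $\pr{\{1\}}I$ are anchored by the equality relation, and they serve as $f$ and $g$ in the definition of adequacy.
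\end{proof}

Adequacy in a single lattice leaves much freedom in the choice of an ideal to accompany a given filter. The next proposition shows that functoriality removes this freedom.

\begin{prop}[{\bf Minimality}]\label{force}
Every adequate subfunctor $\fS$ of\/ $\Dbar$ on $\CL$ contains $\D_0$.
\end{prop}

\begin{proof}
Since $\fS$ is closed under preimages along quotient maps, it is enough, by order duality, to show that $\pr F{\{0\}}\in\fS(\Lalg)$ for every $\Lalg$ and every proper filter $F$ of $\Lalg$.

Form a poset $Q$ from two copies $u_1[L]$ and $u_2[L]$ of $\Lalg$ which share their bounds and are otherwise incomparable. Add a new atom $p$, lying below $u_i(a)$ exactly when $a\in F$. If $a\ne0$, every upper bound of $u_i(a)$ lies in $u_i[L]$, so $u_i$ preserves joins. If $a\ne1$, the only possible lower bound of $u_i(a)$ outside $u_i[L]$ is $p$. As $F$ is a filter, it follows that $u_i$ preserves meets. Hence $u_1$ and $u_2$ are embeddings of $\Lalg$ into the MacNeille completion $\K$ of $Q$. In $\K$ the element $p$ is an atom, and $u_1(a)\vee u_2(b)=1$ whenever $a,b\ne0$.

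Apply adequacy to $\pr{\up p}{\{0\}}$. We obtain $f\in\fS(\K)$ whose filter is proper and contains $p$, so that $F_f=\up p$. The proper ideal $I_f$ cannot contain non-zero elements of both copies of $\Lalg$. So, for some $i$, we have $f\circ u_i=\pr F{\{0\}}$, and this pair belongs to $\fS(\Lalg)$.
\end{proof}

We next check that nothing is lost on the topological side. Following \cite{Pl95}, an MPM on a graph with topology is a maximal member of the set of $E$-preserving partial maps $\varphi$ into $\{0,1\}$ for which $\varphi^{-1}(0)$ and $\varphi^{-1}(1)$ are closed.

\begin{prop}[{\bf Representation}]\label{rep}
Let $\Lalg\in\CL$. The space $\D_0(\Lalg)$ is compact, and the MPM's on it are exactly the evaluation maps $\eps_a$, for $a\in L$.
\end{prop}

\begin{proof}
For compactness we use Alexander's subbasis lemma. Take a family of sets $W_a$ and $V_b$ with the finite intersection property, and let $F$ and $I$ be the filter and the ideal generated by the elements $a$ and $b$ respectively. For all $a\in F$ and $b\in I$ there is an anchored pair in $W_a\cap V_b$. Writing $\Theta$ for principal congruences, we deduce that
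\[
(0,a)\notin\Theta(0,b)\quad\text{or}\quad(b,1)\notin\Theta(a,1).
\]
If the first alternative failed for $a_1,b_1$ and the second for $a_2,b_2$, then both would fail for $a_1\wedge a_2,\,b_1\vee b_2$. So one of them, say the first, holds throughout. The directed union $\theta=\bigcup_{b\in I}\Theta(0,b)$ is then a congruence for which $F/\theta$ is a proper filter of $\Lalg/\theta$. The preimage of $\pr{F/\theta}{\{0\}}$ is anchored and lies in every member of the family.

Each $\eps_a$ is an MPE with closed fibres, and hence an MPM. Conversely, let $\varphi$ be an MPM. Suppose that $(f,g)\notin E$ for all $g\in\varphi^{-1}(0)$. Every member of the closed set $C=\bigcap_{a\in F_f}W_a$ has the same property as $f$. In particular $C$ is disjoint from $\varphi^{-1}(0)$, as $E$ is reflexive. So $\varphi$ can be extended by the value $1$ on $C$, and maximality gives $\varphi(f)=1$. By this observation, its dual and Lemma~\ref{mpe}(i), $\varphi$ is an MPE. By Proposition~\ref{suff}, $\varphi=\eps_z$ for some $z\in\Lalg^\delta$. We must show that $z\in L$, and may assume that $z\ne0,1$.

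Let $\mathcal F$ be the set of proper filters $F$ with $\bigwedge F\le z$. By density, $\mathcal F$ is non-empty and $z=\bigvee_{F\in\mathcal F}\bigwedge F$. If $F,F'\in\mathcal F$, then every ideal $I$ with $z\le\bigvee I$ contains some $a\in F$ and some $a'\in F'$, and hence contains $a\vee a'\in F\cap F'$. Therefore $F\cap F'\in\mathcal F$.

Put $F_0=\bigcap\mathcal F$. A basic open neighbourhood of $\pr{F_0}{\{0\}}$ is the complement of a union of finitely many sets $W_a$ with $a\notin F_0$ and $V_b$ with $b\ne0$. Some $F\in\mathcal F$ omits all these elements $a$, and then the neighbourhood contains $\pr F{\{0\}}\in\varphi^{-1}(1)$. As $\varphi^{-1}(1)$ is closed, it contains $\pr{F_0}{\{0\}}$. Thus $\bigwedge F_0\le z$. Since $\bigwedge F\le\bigwedge F_0$ for all $F\in\mathcal F$, we get $z=\bigwedge F_0$. Dually, $z=\bigvee I_0$ for some ideal $I_0$. By compactness of $\Lalg^\delta$ there is $a\in F_0\cap I_0$, and then $z=a$.
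\end{proof}

We can now assemble the main result of this section.

\begin{thm}[{\bf Least factorisation}]\label{least}
Let $\D_0$ act on morphisms by composition.
\begin{enumerate}[\upshape(i)]
\item $\D_0\colon\CL\to\CG_\T$ is a contravariant functor, and the canonical extension functor is naturally isomorphic to $\G\circ{}^\flat\circ\D_0$.
\item $\D_0$ is full and faithful. It is therefore a dual equivalence between $\CL$ and a full subcategory of $\CG_\T$, whose objects are compact. Evaluation is an isomorphism from $\Lalg$ onto the lattice of MPM's on $\D_0(\Lalg)$.
\item A subfunctor of\/ $\Dbar$ on $\CL$, with the maps $z\mapsto\eps_z$, is a factorisation if and only if it contains $\D_0$.
\item Every factorisation $\fP$ on $\CL$ has a subfunctor which maps naturally onto $\D_0$ by $E$-preserving maps. In particular, $|\fP(\Lalg)|\ge|\D_0(\Lalg)|$ for every $\Lalg\in\CL$.
\end{enumerate}
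\end{thm}

\begin{proof}
Part (i) follows from Lemma~\ref{D0adequate} and Proposition~\ref{suff}.

For (ii), the assertions about objects come from Proposition~\ref{rep}. Let $\alpha\colon\D_0(\K)\to\D_0(\Lalg)$ be a $\CG_\T$-morphism. For $a\in L$ the map $\eps_a\circ\alpha$ is an MPE with closed fibres, so it equals $\eps_{u(a)}$ for a unique $u(a)\in K$. The map $u$ is a homomorphism because $\G(\alpha)$ is one. We have $\alpha(f)(a)=f(u(a))$ for all $f$ and $a$, so $\alpha=\D_0(u)$. The equation $\eps_a\circ\D_0(u)=\eps_{u(a)}$ also shows that $\D_0$ is faithful.

For (iv), Propositions~\ref{nec} and~\ref{force} show that the image of $\pi$ contains $\D_0$, so the sets $\pi_\Lalg^{-1}(\D_0(\Lalg))$ form the required subfunctor. In the situation of (iii) the map $\pi$ is the inclusion, and this gives the `only if' half. Conversely, a subfunctor containing $\D_0$ is adequate, so Proposition~\ref{suff} applies.
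\end{proof}

Let us compare sizes. For finite $\Lalg$ the points of $\Dbar(\Lalg)$ correspond to the pairs $a\nleqslant b$, and there are at least $|L|(|L|-1)/2$ of these. If $\Lalg$ is simple, the only anchored pairs are the pairs $\pr F{\{0\}}$ and $\pr{\{1\}}I$, so
\[
|\D_0(\Lalg)|=2|L|-3.
\]
For the lattice $\M_n$ of height two with $n\ge3$ atoms, the spaces $\Dbar(\M_n)$, $\D(\M_n)$ and $\D_0(\M_n)$ have $n^2+n+1$, $n^2-n$ and $2n+1$ points, respectively. So $\D_0(\Lalg)$ can be smaller even than \Plo's dual. In the Boolean lattice $\two^m$, a disjoint pair $\pr{\up a}{\dn b}$ is anchored exactly when $a\wedge b=0$ or $a\vee b=1$. This gives $2\cdot3^m-3\cdot2^m+1$ points in place of $4^m-3^m$. In a chain every disjoint pair is anchored, and there Theorem~\ref{least} shows that no saving is possible.

\section{A lower bound for arbitrary dualities}\label{sec:bound}

Theorem~\ref{least} depends on the dual being a graph and on the way in which $\G$ recovers $\Lalg^\delta$. In this section we remove both assumptions. Let $\fP$ be any faithful contravariant functor from $\CV$ to sets. Every duality whose morphisms are functions supplies one, by taking underlying sets. So does every duality with several sorts, by taking the disjoint union of the sorts, and so does every factorisation, by \eqref{nat}.

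We first make the points of $\fP(\Lalg)$ act on $L$. The three-element chain $\three$ is free on one generator, so each $a\in L$ determines a homomorphism $\hat a\colon\three\to\Lalg$. For $x\in\fP(\Lalg)$ define the \emph{colouring}
\[
c_x\colon L\to\fP(\three),\qquad c_x(a)=\fP(\hat a)(x),
\]
and let $\Col(\Lalg)=\{c_x\mid x\in\fP(\Lalg)\}$. Then $|\Col(\Lalg)|\le|\fP(\Lalg)|$, and we have the following two properties.
\begin{enumerate}[(C1)]
\item If $u\colon\Lalg\to\K$ and $c\in\Col(\K)$, then $c\circ u\in\Col(\Lalg)$.
\item If $a\ne b$ in $\K$, then $c(a)\ne c(b)$ for some $c\in\Col(\K)$.
\end{enumerate}
The first holds because $c_x\circ u=c_{\fP(u)(x)}$, and the second because $\fP(\hat a)\ne\fP(\hat b)$.

Until further notice we take $\CV=\CL$. Our plan is to glue many copies of $\Lalg$ together so that, in an alternating sum of the colourings of the copies, everything cancels except the contribution of one element. The following lemma allows us to do the gluing.

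\begin{lem}\label{glue}
Let $\Lalg\in\CL$ and let $Z\subseteq L\setminus\{0,1\}$ have $k<\infty$ elements. Let $\Gamma$ be a finite simple undirected graph with no cycle of length at most $2k$, whose edges are labelled by elements of $Z$ so that adjacent edges have different labels. Then there are a lattice $\K$, finite if $\Lalg$ is finite, and embeddings $u_v\colon\Lalg\to\K$, one for each vertex $v$ of\/ $\Gamma$, with the following property. For $v\ne w$ and $a\in Z$, we have $u_v(a)=u_w(a)$ if and only if $vw$ is an edge with label $a$.
\end{lem}

\begin{proof}
Call a walk in $\Gamma$ \emph{rising} if its labels increase strictly in $\Lalg$. We allow walks of length zero. A rising walk has length at most $k$ and never immediately retraces an edge. There is at most one rising walk from $v$ to $w$, because two different ones would together contain a cycle of length at most $2k$.

For vertices $v,w$ and $a,b\in L\setminus\{0,1\}$, write $(v,a)\preceq(w,b)$ if there is a rising walk from $v$ to $w$ whose labels satisfy
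\[
a\le z_1<\dots<z_r\le b.
\]
For $r=0$ this means that $v=w$ and $a\le b$. We claim that $\preceq$ is transitive. Concatenating two witnessing walks gives a walk whose labels increase weakly. Two consecutive equal labels belong to a single edge traversed there and back, and deleting such pairs leaves a witnessing rising walk.

So $\preceq$ is a quasi-order. By uniqueness of rising walks, $(v,a)\preceq(v,b)$ if and only if $a\le b$. For $v\ne w$, the pairs $(v,a)$ and $(w,b)$ are equivalent if and only if $a=b$ and $vw$ is an edge with label $a$. Let $Q$ be the associated poset with new bounds adjoined. Let $u_v\colon L\to Q$ preserve the bounds and send every other element $a$ to the class of $(v,a)$. This is an order-embedding.

Suppose that $(v,a)\preceq(w,d)$ and $(v,b)\preceq(w,d)$. Both relations are witnessed by the same walk. Hence $a\vee b$ lies below its first label, or below $d$ if the walk has length zero. So $a\vee b\ne1$ and $(v,a\vee b)\preceq(w,d)$. It follows that $u_v$ preserves joins. Dually, using the last label, it preserves meets. Take $\K$ to be the MacNeille completion of $Q$.
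\end{proof}

\begin{prop}\label{finite}
Let $\Lalg\in\CL$ and let $Z$ be a finite non-empty subset of $L\setminus\{0,1\}$. Then $|\Col(\Lalg)|\ge|Z|+1$.
\end{prop}

\begin{proof}
We may assume that $\Col(\Lalg)$ is finite. Its members then take finitely many values on $Z$, and we identify these values with distinct real numbers. Let $U\subseteq\mathbb R^Z$ be the span of the differences $c|_Z-c'|_Z$, for $c,c'\in\Col(\Lalg)$. Since $\Col(\Lalg)\ne\emptyset$ by (C2), we have $\dim U\le|\Col(\Lalg)|-1$. So it suffices to show that $U=\mathbb R^Z$.

Put $k=|Z|$ and choose a finite $k$-regular bipartite graph $\Gamma$ with no cycle of length at most $2k$. For $k=1$ we take a single edge. Otherwise we take the bipartite double cover of a finite $k$-regular graph of girth greater than $2k$, which exists by \cite{ES63}. By K\H{o}nig's theorem, the edges of $\Gamma$ split into $k$ perfect matchings, and we label these by the elements of $Z$. Let $s_v=1$ on one side of the bipartition and $s_v=-1$ on the other. Then $\sum_v s_v=0$.

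Fix $p\in Z$. Delete one edge $v_0w_0$ with label $p$, and apply Lemma~\ref{glue} to the remaining graph. Then $u_{v_0}(p)\ne u_{w_0}(p)$, so by (C2) some $c\in\Col(\K)$ gives these two elements different values. By (C1) each $c\circ u_v$ belongs to $\Col(\Lalg)$. As $\sum_v s_v=0$, the vector
\[
t=\sum_v s_v\,(c\circ u_v)|_Z
\]
lies in $U$. If $a\in Z\setminus\{p\}$, the terms of $t(a)$ cancel in pairs along the edges with label $a$, so $t(a)=0$. For $a=p$ the same cancellation leaves
\[
t(p)=\pm\bigl(c(u_{v_0}(p))-c(u_{w_0}(p))\bigr)\ne0.
\]
Thus $U$ contains every standard basis vector of $\mathbb R^Z$.
\end{proof}

For uncountable lattices we use a different argument, based on J\'onsson's amalgamation of lattices \cite{J56}.

\begin{prop}\label{uncountable}
If $\Lalg$ is uncountable, then $|\Col(\Lalg)|\ge|L|$.
\end{prop}

\begin{proof}
Let $A$ be a sublattice of $\Lalg$. Glue two copies $u[L]$ and $v[L]$ of $\Lalg$ along $A$, with $u(a)\le v(b)$, and likewise $v(a)\le u(b)$, if and only if $a\le s\le b$ for some $s\in A$. As $A$ is a sublattice, $u$ and $v$ preserve joins and meets in the resulting poset. So they are embeddings into its MacNeille completion, and they agree exactly on $A$. By (C1) and (C2), for each $p\notin A$ there are two members of $\Col(\Lalg)$ which agree on $A$ and differ at $p$.

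Let $\kappa=|L|$. As $\kappa$ is uncountable, we can choose elements $p_\xi$, for $\xi<\kappa$, so that $p_\xi$ is outside the sublattice generated by its predecessors. Take $c_\xi,c'_\xi\in\Col(\Lalg)$ which agree on that sublattice and differ at $p_\xi$. Then $\xi$ is the least index $\zeta$ for which $c_\xi(p_\zeta)\ne c'_\xi(p_\zeta)$. So the pairs $(c_\xi,c'_\xi)$ are distinct, and $|\Col(\Lalg)|^2\ge\kappa$. The result follows.
\end{proof}

\begin{thm}[{\bf Lower bound}]\label{bound}
Let $\fP$ be a faithful contravariant functor from $\CL$ to sets. Then
\[
|\fP(\Lalg)|\ge|L|-1\quad\text{for every }\Lalg\in\CL,
\]
where $|L|-1$ means $|L|$ if $\Lalg$ is infinite. The functor of proper filters, acting on morphisms by preimage, is faithful and attains this bound on every lattice whose filters are all principal.
\end{thm}

\begin{proof}
We have in fact $|\Col(\Lalg)|\ge|L|-1$. For $|L|\le2$ this follows from (C2). For other finite lattices apply Proposition~\ref{finite} with $Z=L\setminus\{0,1\}$. For countably infinite lattices apply it with $Z$ arbitrarily large, and for the rest use Proposition~\ref{uncountable}.

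If $u,v\colon\Lalg\to\K$ and $u(a)\nleqslant v(a)$, then the proper filter $\up u(a)$ has different preimages under $u$ and $v$. So the functor of proper filters is faithful. If all filters of $\Lalg$ are principal, then the proper ones correspond to the non-zero elements.
\end{proof}

Only finite lattices were used to prove the bound for finite $\Lalg$. It therefore holds also for functors defined just on finite lattices. The extremal functors can be described completely.

\begin{thm}[{\bf Uniqueness}]\label{unique}
Let $\fP$ be a faithful contravariant functor from finite lattices to sets, with $|\fP(\Lalg)|=|L|-1$ for all $\Lalg$. Then $\fP$ is naturally isomorphic to the functor of proper filters or to the functor of proper ideals.
\end{thm}

\begin{proof}
Since $|\Col(\Lalg)|\ge|L|-1$, the natural map $x\mapsto c_x$ is a bijection from $\fP(\Lalg)$ onto $\Col(\Lalg)$. The set $\fP(\three)$ has two elements, and the unique member of $\Col(\two)$ is injective by (C2). We rename the values so that this colouring is the identity on $\{0,1\}$, and identify each colouring $c$ with the set $c^{-1}(1)$. By (C1), every member of $\Col(\Lalg)$ contains $1$ and omits $0$, and every prime filter of $\Lalg$ belongs to $\Col(\Lalg)$.

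Let $a,b$ be the atoms of $\two^2$. The three members of $\Col(\two^2)$ are $\up a$, $\up b$ and one of $\{1\}$ and $\{a,b,1\}$. Suppose first that the third is $\{1\}$. The free bounded lattice $\mathbf F$ on generators $x,y$ has six elements and five proper filters. Four of these filters are prime. The fifth, $\up(x\vee y)$, is the preimage of $\{1\}$ under a homomorphism onto $\two^2$. So $\Col(\mathbf F)$ consists exactly of these five filters.

Now let $C\in\Col(\Lalg)$. The preimage of $C$ under every homomorphism $\mathbf F\to\Lalg$ is a filter. Hence a meet of two elements lies in $C$ if and only if both elements do, and so $C$ is a proper filter. By counting, $\Col(\Lalg)$ is the set of all proper filters of $\Lalg$. In the remaining case the dual argument shows that the complements of the members of $\Col(\Lalg)$ are the proper ideals.
\end{proof}

Thus, apart from the single point given by the improper filter, the filter dualities of \cite{HMS74,MJ14} are as small as possible on finite lattices, and are essentially the only ones of that size.

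\section{Factorisations on subvarieties}\label{var}

The lattices constructed in the last two sections need not lie in the variety generated by $\Lalg$. So there is room for smaller duals if we confine attention to a subvariety $\CV$. We first show that, even so, \Plo's dual is never large enough beyond the distributive case.

\begin{prop}\label{nondist}
Let $\CV$ be non-distributive and let $\fP$ be a faithful contravariant functor from $\CV$ to sets. Then $|\fP(\two^m)|>\binom m2$ for all $m\ge2$. Consequently, no action on morphisms makes $\Lalg\mapsto\D(\Lalg)$ a faithful contravariant functor from $\CV$ to sets.
\end{prop}

\begin{proof}
Some member of $\CV$ has a subset closed under $\vee$ and $\wedge$ and isomorphic to $\M_3$ or to the pentagon. Adding the bounds gives a sublattice which maps onto that subset. So $\CV$ contains $\M_3$ or the pentagon; call it $\K$. In either case $\K$ has distinct elements $a,b$ with a common complement $d$. Choose $c\in\Col(\K)$ with $c(a)\ne c(b)$ and identify its values with real numbers. Interchanging $a$ and $b$ if necessary, we have $c(a)+c(d)\ne c(0)+c(1)$.

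For $i<j$ define a homomorphism $u_{ij}\colon\two^m\to\K$ by $u_{ij}(t)=(t_i\wedge a)\vee(t_j\wedge d)$. Written as a multilinear polynomial in $t_1,\dots,t_m$, the function $c\circ u_{ij}$ has $t_it_j$ as its only quadratic monomial. Composing $c$ with the homomorphism $t\mapsto t_1\in\{0,1\}\subseteq K$ gives a function with no quadratic monomial. By (C1) we have found $\binom m2+1$ members of $\Col(\two^m)$. The last assertion follows because $|\D(\two^3)|=3$.
\end{proof}

We therefore enlarge \Plo's dual, but only by the points which the morphisms of $\CV$ demand. For $\Lalg\in\CV$ let
\[
\D_\CV(\Lalg)=\{\,h\circ u\mid \K\in\CV,\ u\colon\Lalg\to\K,\ h\in\D(\K)\,\}.
\]
To estimate its size we use a notion due to Huhn \cite{Hu72}. A lattice is \emph{$n$-distributive} if it satisfies
\[
x\wedge\bigvee_{i=0}^n y_i=\bigvee_{i=0}^n\Bigl(x\wedge\bigvee_{l\ne i}y_l\Bigr).
\]
A lattice with $n$ elements satisfies this identity and its dual, since two of the $y_i$ must coincide. So part (iv) of the next theorem applies to every finitely generated variety.

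\begin{thm}[{\bf Subvarieties}]\label{varieties}
Let $\CV$ be a non-trivial subvariety of $\CL$.
\begin{enumerate}[\upshape(i)]
\item $\D_\CV$ is a factorisation on $\CV$.
\item Every factorisation $\fP$ on $\CV$ satisfies $|\D_\CV(\Lalg)|\le|\fP(\Lalg)|^2$ for all $\Lalg\in\CV$.
\item $\D_\CDL$ is the Priestley dual functor, and $\D_\CL=\Dbar$.
\item If the members of $\CV$ and their order duals are $n$-distributive, then $|\D_\CV(\Lalg)|\le|\D(\Lalg)|^{2n}$ for every finite $\Lalg\in\CV$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By construction $\D_\CV$ is a subfunctor of $\Dbar$. It is adequate because, by Zorn's Lemma, every disjoint pair extends to a maximal one. Now apply Proposition~\ref{suff}.

(ii) Let $\fS$ be the adequate subfunctor given by Proposition~\ref{nec}, and let $f=h\circ u$ with $h\in\D(\K)$. By adequacy and the maximality of $h$, there are $g,g'\in\fS(\K)$ with $F_g=F_h$ and $I_{g'}=I_h$. Then $f=\pr{F_{g\circ u}}{I_{g'\circ u}}$, so $f$ is determined by two members of $\fS(\Lalg)$. Finally, $|\fS(\Lalg)|\le|\fP(\Lalg)|$.

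(iii) The maximal pairs of a distributive lattice are its homomorphisms into $\two$, and these are closed under composition. This gives the first assertion. For the second, let $\pr FI\in\Dbar(\Lalg)$. Adjoin to $L$ a new atom $p$ lying below exactly the elements of $F$, and a new coatom $q$ lying above exactly the elements of $I$. Since $F\cap I=\emptyset$, this gives a poset with $p\nleqslant q$. It preserves the meets and joins of $\Lalg$ because $F$ is a filter and $I$ is an ideal. In its MacNeille completion $\pr{\up p}{\dn q}$ is a maximal pair, and this pair restricts to $\pr FI$.

(iv) Let $\K\in\CV$ and $h\in\D(\K)$. We claim that if the join of $y_0,\dots,y_n$ lies in $F_h$, then so does one of the elements $b_i=\bigvee_{l\ne i}y_l$. If not, the maximality of $h$ gives $x\in F_h$ with $x\wedge b_i\in I_h$ for all $i$. Then $n$-distributivity puts $x\wedge\bigvee_i y_i$ in $F_h\cap I_h$, which is impossible.

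The property just established passes to preimages, so it holds for $F_f$ whenever $f\in\D_\CV(\Lalg)$. Let $\Lalg$ be finite and $F_f=\up a$. An irredundant join representation of $a$ has at most $n$ terms, since otherwise we could group the terms into $n+1$ elements violating the property. So $a$ is a join of at least one and at most $n$ join-irreducible elements. If $j$ is join-irreducible with lower cover $j_*$, then every maximal pair extending $\pr{\up j}{\dn j_*}$ has filter $\up j$. Hence $\Lalg$ has at most $|\D(\Lalg)|$ join-irreducible elements, and there are at most $|\D(\Lalg)|^n$ possibilities for $F_f$. Dually, the same bound holds for $I_f$.
\end{proof}

The exponent $2$ in (ii) cannot be lowered, as we see by taking $\CV=\CL$, $\fP=\D_0$ and $\Lalg=\M_n$. Part (iii) explains the role of the Allwein--Hartonas dual: it is the only subfunctor of $\Dbar$ on $\CL$ which retains all of \Plo's points. The saving in Theorem~\ref{least} is possible only because some of those points are discarded.

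For modular varieties, part (iv) has a converse. We need two results of Huhn \cite{Hu72}. First, a modular lattice is $n$-distributive if and only if its order dual is. Secondly, a modular lattice which is not $n$-distributive has an interval containing a copy of $\two^{n+1}$, with the same bounds as the interval, and an element which is a complement in the interval of every atom of that copy.

\begin{cor}\label{modular}
Let $\CV$ be a non-trivial variety of modular lattices. If $\CV$ is $n$-distributive for some $n$, then $|\D_\CV(\Lalg)|\le|\D(\Lalg)|^{2n}$ for all finite $\Lalg\in\CV$. Otherwise, every factorisation $\fP$ on $\CV$ satisfies $|\fP(\two^m)|\ge2^m-1$ for all $m\ge2$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{varieties}(iv) and Huhn's first result. For the second, note that $\CV$ is closed under intervals, since an interval is a quotient of the sublattice obtained by adding $0$ and $1$ to it. So there are $\K\in\CV$, an embedding $u\colon\two^m\to\K$, and $x\in K$ which is a complement of $u(a)$ for every atom $a$ of $\two^m$.

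Let $\fS$ be as in Proposition~\ref{nec}. As $x\ne1$, adequacy gives $g\in\fS(\K)$ with $x\in I_g$. The proper ideal $I_g$ contains none of the elements $u(a)$, so $I_{g\circ u}=\{0\}$. Each of the $2^m-1$ proper ideals of $\two^m$ is the preimage of $\{0\}$ under an endomorphism of $\two^m$. Hence each is the ideal of some member of $\fS(\two^m)$.
\end{proof}

To conclude, for the variety of all bounded lattices the minimum size is now known exactly. It is $|\D_0(\Lalg)|$ for factorisations of the canonical extension functor, and it is $|L|-1$, when $\Lalg$ is finite, for arbitrary faithful functors. For a proper non-distributive subvariety our results are less precise. Theorem~\ref{varieties} determines the minimum size of a factorisation only to within a square, and we have not found its exact value.

\begin{thebibliography}{99}

\bibitem{AH93} Allwein, G., Hartonas, C.: Duality for bounded lattices. Indiana University Logic Group, Preprint IULG-93-25 (1993)

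\bibitem{BH14} van den Berg, B., Heunen, C.: Extending obstructions to noncommutative functorial spectra. Theory Appl. Categ. \textbf{29} (2014); arXiv:1407.2745

\bibitem{BCM26} Bezhanishvili, G., Carai, L., Morandi, P.J.: Duality theory for bounded lattices: a comparative study. Dissertationes Math. (2026); arXiv:2502.21307

\bibitem{CG20} Celani, S.A., Gonz\'alez, L.J.: A categorical duality for semilattices and lattices. Appl. Categ. Structures \textbf{28} (2020)

\bibitem{CD98} Clark, D.M., Davey, B.A.: Natural Dualities for the Working Algebraist. Cambridge University Press (1998)

\bibitem{CH14} Craig, A.P.K., Haviar, M.: Reconciliation of approaches to the construction of canonical extensions of bounded lattices. Math. Slovaca \textbf{64} (2014)

\bibitem{CHP13} Craig, A.P.K., Haviar, M., Priestley, H.A.: A fresh perspective on canonical extensions for bounded lattices. Appl. Categ. Structures \textbf{21} (2013); arXiv:1308.4822

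\bibitem{ES63} Erd\H{o}s, P., Sachs, H.: Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963)

\bibitem{GvG14} Gehrke, M., van Gool, S.J.: Distributive envelopes and topological duality for lattices via canonical extensions. Order \textbf{31} (2014); arXiv:1309.3113

\bibitem{GH01} Gehrke, M., Harding, J.: Bounded lattice expansions. J. Algebra \textbf{238} (2001)

\bibitem{HD97} Hartonas, C., Dunn, J.M.: Stone duality for lattices. Algebra Universalis \textbf{37} (1997)

\bibitem{H93} Hartung, G.: An extended duality for lattices. In: General Algebra and Applications. Heldermann, Berlin (1993)

\bibitem{HMS74} Hofmann, K.H., Mislove, M., Stralka, A.: The Pontryagin Duality of Compact 0-Dimensional Semilattices and its Applications. Lecture Notes in Math. 396. Springer (1974)

\bibitem{Hol22} Holliday, W.H.: Compatibility and accessibility: lattice representations for semantics of non-classical and modal logics. Advances in Modal Logic \textbf{14} (2022); arXiv:2201.07098

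\bibitem{Hu72} Huhn, A.P.: Schwach distributive Verb\"ande.~I. Acta Sci. Math. (Szeged) \textbf{33} (1972)

\bibitem{J56} J\'onsson, B.: Universal relational systems. Math. Scand. \textbf{4} (1956)

\bibitem{MJ14} Moshier, M.A., Jipsen, P.: Topological duality and lattice expansions, I: a topological construction of canonical extensions. Algebra Universalis \textbf{71} (2014)

\bibitem{Pl95} \Plo, M.: A natural representation of bounded lattices. Tatra Mt. Math. Publ. \textbf{5} (1995)

\bibitem{P70} Priestley, H.A.: Representation of distributive lattices by means of ordered Stone spaces. Bull. London Math. Soc. \textbf{2} (1970)

\bibitem{R12} Reyes, M.L.: Obstructing extensions of the functor Spec to noncommutative rings. Israel J. Math. \textbf{192} (2012); arXiv:1101.2239

\bibitem{U78} Urquhart, A.: A topological representation theory for lattices. Algebra Universalis \textbf{8} (1978)

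\end{thebibliography}

\end{document}
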